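\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\allowdisplaybreaks
\begin{document}

\title{When is an ODE a disguised Painlev\'e V or VI?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A general point transformation can change a Painlev\'e equation beyond
recognition. We give explicit necessary and sufficient conditions for a second
order ODE to be point equivalent to Painlev\'e V or VI, for all values of the
four parameters, together with formulae for the transformation and the
parameters. The main step is to recover a hidden Weierstrass function from
three polynomial equations in R.~Liouville's invariants, which always have
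14 solutions counted with multiplicity. We also find the syzygies of lowest
order for the two families. They are irreducible, of degrees 180 and 252.
\end{abstract}

\section{Introduction}
When a Painlev\'e equation turns up in an application, it is seldom written in
its standard variables. One therefore needs a test that recognizes it from the
coefficients alone and produces the change of variables. The natural class for
such a test is
\begin{equation}\label{class}
y''+a_1\,{y'}^3+3a_2\,{y'}^2+3a_3\,y'+a_4=0,\qquad a_i=a_i(x,y),
\end{equation}
since it contains the six Painlev\'e equations and is closed under the point
transformations
\begin{equation}\label{tra}
x=\Phi(X,Y),\quad y=\Psi(X,Y),\qquad \Delta=\Phi_X\Psi_Y-\Phi_Y\Psi_X\neq0.
\end{equation}
All functions are complex analytic. Two equations are {\bf equivalent} if they
are related by (\ref{tra}) on some open sets. We work near generic points, and
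$f\neq0$ for a function means that it does not vanish identically.

The invariants of (\ref{class}) go back to Liouville \cite{L}. Hietarinta and
Dryuma \cite{HD} used them to derive necessary conditions (syzygies) for
$P_I$--$P_{IV}$. For the generic $P_V$ they found none up to degree 26, and
they left $P_{VI}$ open. Complete tests are now known for $P_I$ and $P_{II}$
\cite{KLS,Dr,K1}, for $P_{III}$ \cite{BT} and for $P_{IV}$ \cite{K2}; see also
\cite{BB,B1} and the survey \cite{Cl}. For the last two equations the closest
results we know are those of Bagderina, who obtained equivalence conditions for
$P_V$ when at least two parameters vanish \cite{B3}, and necessary conditions
for $P_{VI}$ \cite{B2}. A general elimination scheme is outlined in
\cite[Sec.~8.5]{K3}, where the size of the polynomials is named as the obstacle
to carrying it out.

Here we treat $P_V$ and $P_{VI}$ with arbitrary parameters. All four parameters
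are eliminated at once by a linear differential operator, and what remains can
be computed by hand. Theorems \ref{thV} and \ref{thVI} give the two tests,
which with the cited results cover all six equations. Theorem \ref{thS} gives
syzygies for the two families missing from \cite{HD}.

\section{Relative invariants and the normal form}
An expression $I$ is a {\bf relative invariant} of weight $n$ if it transforms
under (\ref{tra}) as $\widetilde I=\Delta^nI$, and an {\bf absolute invariant}
if $n=0$. We call $n/2$ the {\bf grade}. Put
\begin{align*}
\Pi_{22}&=a_{1x}-a_{2y}+2(a_2^2-a_1a_3),\qquad
\Pi_{12}=a_{2x}-a_{3y}+a_2a_3-a_1a_4,\\
\Pi_{11}&=a_{3x}-a_{4y}+2(a_3^2-a_2a_4),\\
L_1&=\partial_x\Pi_{12}-\partial_y\Pi_{11}-a_2\Pi_{11}+2a_3\Pi_{12}-a_4\Pi_{22},\\
L_2&=\partial_x\Pi_{22}-\partial_y\Pi_{12}-a_1\Pi_{11}+2a_2\Pi_{12}-a_3\Pi_{22}.
\end{align*}
We use the following facts from \cite{L,HD}. The form $L_1dx+L_2dy$ has weight
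1, and it vanishes exactly when (\ref{class}) is equivalent to $y''=0$. If it
does not vanish we may assume $L_1\neq0$, interchanging $x$ and $y$ if
necessary. With $r=L_2/L_1$ and $\rho=r_x+a_2-2a_3r+a_4r^2$, let
\begin{align*}
\nu_5&=L_1^3\,(rr_x-r_y-a_1+3a_2r-3a_3r^2+a_4r^3),\\
w_1&=\Pi_{11}r-\Pi_{12}-\rho_x+\rho\,(a_3-a_4r),\\
i_2&=3L_1\rho+L_{2x}-L_{1y}.
\end{align*}
Then $\nu_5$ is a relative invariant of weight 5. If $\nu_5=0$, then $w_1$ and
$i_2$ are relative invariants of weights 1 and 2.\footnote{In the arXiv text of
\cite{HD} the coefficient 3 in $i_2$ is misprinted as 2. With 3 one has
$i_2=Z_1/L_1$ in the notation of that paper, and invariance follows from the
transformation rules for $Z_i$ and $L_i$ given there.} Liouville's operator
\[
\nabla I=L_1I_y-L_2I_x+2k\,(L_{2x}-L_{1y})\,I
\]
takes invariants of grade $k$ to invariants of grade $k+1$. It generates
$i_{2k+2}=\nabla i_{2k}$ and the absolute invariants $j_{2k}=i_{2k}/i_2^k$.

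The conditions
\begin{equation}\label{A}
(L_1,L_2)\neq(0,0),\qquad \nu_5=0,\qquad w_1=0
\end{equation}
hold exactly when (\ref{class}) is equivalent to a {\bf normal form}
(cf.~\cite{BB})
\begin{equation}\label{nf}
y''=F(x,y),\qquad u:=-F_{yy}\neq0.
\end{equation}
Indeed, take a first integral of $L_1dx+L_2dy=0$ as the new $x$. Then $L_2=0$,
and $\nu_5=0$ gives $a_1=0$. A change of $y$ removes $a_2$. After that
$w_1=a_{3y}=0$, and a change of $x$ removes $a_3$. The converse is immediate.
The normal form is needed only in the proofs, not in applying the tests.

For $I$ of grade $k$ put $\D I=\nabla I-k\,i_2I$, and define
\begin{equation}\label{U}
U_0=1,\qquad U_{k+1}=\D U_k-i_2U_k .
\end{equation}
Thus $U_1=-i_2$, $U_2=-i_4+2i_2^2$, and in general $U_k+i_{2k}$ is a polynomial
in $i_2,\dots,i_{2k-2}$. For (\ref{nf}) we have $L_1=u$, $L_2=0$, $i_2=-u_y$.
Hence, for an invariant $u^kf$ of grade $k$,
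\begin{equation}\label{dict}
\D(u^kf)=u^{k+1}f_y,\qquad U_k=u^{k-1}u_k,\qquad u_k:=\partial_y^ku .
\end{equation}
In this way homogeneous computations along a line $x=\text{const}$ of the
normal form become statements about invariants in arbitrary coordinates.

\section{Construction of the Weierstrass invariants}
We first work on one such line and write $\partial=d/dy$. Let $p,q,g$ satisfy
\begin{equation}\label{W}
\partial p=2q,\qquad \partial q=3p^2-g,\qquad \partial g=0,
\end{equation}
and put
\[
h=p^3-gp-q^2,\qquad Q=4g^3-27h^2 .
\]
Then $h$ is constant and $(\partial p)^2=4(p^3-gp-h)$. Suppose that $qh\neq0$.
After an affine change of $y$, with the corresponding scaling of $p$, we have
$p=\wp(y)$ for some lattice $\Lambda$ if $Q\neq0$, and $p=\frac13+\sinh^{-2}y$,
$g=\frac13$ if $Q=0$. Consider
\begin{equation}\label{B}
\B=\partial^4-15p\,\partial^2-45q\,\partial-45p^2+27g .
\end{equation}
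The product $\B\partial$ is the classical fifth order operator commuting with
the Lam\'e operator $\partial^2-6p$ (see e.g.~\cite{Ta}). The next lemma
restates the known description of its kernel, and we include a direct proof.

\begin{lemma}\label{ker}
For $p=\wp(y)$ the kernel of $\B$ is spanned by the functions
$\wp'\bigl(\frac{y+\lambda}2\bigr)$, $\lambda\in\Lambda/2\Lambda$. For
$p=\frac13+\sinh^{-2}y$ it is spanned by
\[
\phi_1=-\frac{\cosh\frac y2}{\sinh^3\frac y2},\quad
\phi_2=-\frac{\sinh\frac y2}{\cosh^3\frac y2},\quad
\phi_3=-\tfrac12\sinh y,\quad \phi_4=-\tfrac14\sinh2y .
\]
\end{lemma}

\begin{proof}
In both cases the four functions are independent. Let $G$ be one of them. Its
poles are among those of $p$. If $y_0$ is a pole of $p$ and $s=y-y_0$, then
$p=s^{-2}+\frac g5s^2+\cdots$ is even in $s$, and $G=cs^{-3}+O(s)$ is odd.
Write
\[
\B G=\partial^4G+12gG-\tfrac{15}2\,[\,p_{yy}G+3p_yG_y+2pG_{yy}\,].
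\]
The terms $s^m$ of $p$ and $s^n$ of $G$ contribute $(m+n-1)(m+2n)s^{m+n-2}$ to
the bracket. Only $(m,n)=(-2,-3)$ and $(2,-3)$ produce poles, and these cancel
the poles of $\partial^4G$ and $12gG$. So $\B G$ is entire and odd. In the first
case it is elliptic. In the second it is $2\pi i$-periodic and bounded, because
the coefficients of $\B-(\partial^2-1)(\partial^2-4)$ are
$O(e^{-2|\mathrm{Re}\,y|})$. In both cases $\B G=0$.
\end{proof}

The invariants contain only $F_{yy}$ and its derivatives, so we need equations
for $u=\partial^2G$ that do not contain $G$ or $\partial G$. For any function
$G$, with $\eta=\B G$,
\begin{align*}
\eta&=u_2-15pu_0-45q\,\partial G-(45p^2-27g)G,\\
\partial\eta&=u_3-15pu_1-75qu_0-(180p^2-72g)\partial G-180pq\,G,\\
\partial^2\eta&=u_4-15pu_2-105qu_1-(405p^2-147g)u_0\\
&\qquad-900pq\,\partial G-180(3p^3-gp+2q^2)G.
\end{align*}
It follows that
\begin{align}
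(\partial^2-20p)\,\eta&=H+360\,h\,G,\label{I1}\\
(5p\,\partial^2-10q\,\partial-60p^2-16g)\,\eta&=K-432\,g^2G,\label{I2}
\end{align}
where
\begin{align*}
H&=u_4-35pu_2-105qu_1-(105p^2-147g)u_0,\\
K&=5pu_4-10qu_3-(135p^2+16g)u_2-375pqu_1-75(15p^3-13gp-10q^2)u_0.
\end{align*}
Their first derivatives are
\begin{align*}
\partial H&=u_5-35pu_3-175qu_2-84(5p^2-3g)u_1-420pqu_0,\\
\partial K&=5pu_5-(165p^2+6g)u_3-915pqu_2-450p(5p^2-3g)u_1-450q(5p^2-g)u_0.
\end{align*}
Now define
\begin{align*}
E_6&=\partial^2H+360hu_0,& E_7&=\partial E_6,\\
E_8&=\tfrac12(\partial^2K-432g^2u_0-5pE_6),& E_9&=\tfrac14(\partial E_8-5qE_6).
\end{align*}
Written out, these are
\begin{align*}
E_6&=u_6-35pu_4-245qu_3-(945p^2-427g)u_2-2100pqu_1\\
   &\qquad-60(15p^3-gp+20q^2)u_0,\\
E_7&=u_7-35pu_5-315qu_4-336(5p^2-2g)u_3-5880pqu_2\\
   &\qquad-360(20p^3-6gp+15q^2)u_1-2520q(5p^2-g)u_0,\\
E_8&=5qu_5+(5p^2-3g)u_4-175pqu_3-5(27p^3-13gp+183q^2)u_2\\
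   &\qquad-525q(5p^2-3g)u_1-3(375p^4-550gp^2+500pq^2+147g^2)u_0,\\
E_9&=(5p^2-2g)u_5+5pqu_4-5(33p^3-12gp+2q^2)u_3-350q(3p^2-g)u_2\\
   &\qquad-3(750p^4-750gp^2+125pq^2+168g^2)u_1-75q(45p^3-31gp-10q^2)u_0.
\end{align*}
Comparing coefficients gives the identity
\begin{equation}\label{I3}
(5p^2-2g)E_8-5qE_9=6g^2H+5hK .
\end{equation}

\begin{lemma}\label{elim}
Let $h\neq0$. The map $G\mapsto u=\partial^2G$ is an isomorphism from the kernel
of $\B$ onto the space of solutions of $E_6=E_8=0$. Its inverse is
$G=-H/(360h)$.
\end{lemma}

\begin{proof}
If $\eta=0$, then (\ref{I1}) gives $G=-H/(360h)$, and differentiating
(\ref{I1}) and (\ref{I2}) twice gives $E_6=E_8=0$. Conversely, let $E_6=E_8=0$
and put $G=-H/(360h)$. Then $\partial^2G=u$, and $\partial^2\eta=20p\eta$ by
(\ref{I1}). The left side of (\ref{I2}) becomes
$(40p^2-16g)\eta-10q\,\partial\eta$. Its derivative is
$(10p^2-6g)\partial\eta-40pq\eta$, and its second derivative is $80h\eta$. Hence
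$80h\eta=2E_8+5pE_6=0$.
\end{proof}

We now replace $u_k$ by $U_k$ (so $u_0$ by 1) in $H$, $K$ and $E_n$, and regard
$p,q,g$ as unknowns of grades $2,3,4$. Then $E_n$ is homogeneous of grade $n$.
The following lemma is the reason why our tests have no exceptional parameter
values.

\begin{lemma}\label{fin}
The ring $\C[U_1,\dots,U_7,p,q,g]/(E_6,E_7,E_8)$ is a free module of rank $14$
over $\C[U_1,\dots,U_7]$. In particular, for all values of the $U_k$ the system
\begin{equation}\label{sys}
E_6=E_7=E_8=0
\end{equation}
has exactly $14$ solutions $(p,q,g)$, counted with multiplicity. Likewise, the
ring defined by $E_6,E_8,E_9$ is free of rank $18$ over $\C[U_1,\dots,U_6]$.
\end{lemma}

\begin{proof}
Set $U_k=0$ for all $k\ge1$. Then $E_6=0$ reads $20q^2=gp-15p^3$, and $E_8=0$
reduces to $g(7g-25p^2)=0$. A nonzero solution therefore has $p\neq0$ and
\[
(g,q^2)=\bigl(0,-\tfrac34p^3\bigr)\quad\text{or}\quad
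\bigl(\tfrac{25}7p^2,-\tfrac47p^3\bigr).
\]
At these points neither $q(5p^2-g)$ nor $q(45p^3-31gp-10q^2)$ vanishes. So each
of the two triples, together with the $U_k$, is a homogeneous system of
parameters. A graded polynomial ring is free over the subring generated by such
a system, with rank the ratio of the products of the grades. The ranks are
$\frac{6\cdot7\cdot8}{2\cdot3\cdot4}=14$ and
$\frac{6\cdot8\cdot9}{2\cdot3\cdot4}=18$. Dividing by the triple gives the claim.
\end{proof}

For an equation satisfying (\ref{A}), the roots of (\ref{sys}) are thus finitely
many triples of algebraic functions of $U_1,\dots,U_7$. By homogeneity they are
relative invariants of grades $2,3,4$. We call a root {\bf admissible} if
\begin{equation}\label{adm}
qh\neq0,\qquad \D p=2q,\qquad \D q=3p^2-g,\qquad \D g=0 .
\end{equation}
From (\ref{dict}) and Lemma \ref{elim} we get:

\medskip\noindent
Observation: {\em For the normal form (\ref{nf}), the admissible roots are the
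triples $(u^2p,u^3q,u^4g)$ such that $p,q,g$ solve (\ref{W}) in $y$, $qh\neq0$,
and $F$ is the sum of an element of $\ker\B$ and a function affine in $y$.}

\section{Invariant characterization of $P_V$ and $P_{VI}$}
We write $\ell=L_1+L_2y'$, and a dot denotes the total derivative
\[
\partial_x+y'\partial_y-(a_1{y'}^3+3a_2{y'}^2+3a_3y'+a_4)\,\partial_{y'} .
\]
All conditions are identities in $x,y,y'$. The forms (\ref{hyp}) and
(\ref{ell}) below show that $L_1=L_2=0$ only for
$(\alpha,\beta,\gamma,\delta)=(0,0,0,0)$ in $P_V$ and $(0,0,0,\frac12)$ in
$P_{VI}$. These two cases are equivalent to $y''=0$ and are recognized by
$L_1=L_2=0$. We call all the others {\bf nontrivial}.

\subsection{Painlev\'e V}
The equation is
\[
w_{tt}=\Bigl(\frac1{2w}+\frac1{w-1}\Bigr)w_t^2-\frac{w_t}t
+\frac{(w-1)^2}{t^2}\Bigl(\alpha w+\frac\beta w\Bigr)
+\frac{\gamma w}t+\frac{\delta w(w+1)}{w-1}.
\]
The standard substitution $t=e^x$, $w=\coth^2\frac y2$, for which
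$w_y^2=w(w-1)^2$, takes it to
\begin{equation}\label{hyp}
y''=\alpha\phi_1(y)+\beta\phi_2(y)+\gamma e^x\phi_3(y)+\delta e^{2x}\phi_4(y).
\end{equation}

Given an admissible root with $Q=0$, define the absolute invariant $z$ (any
branch) by
\[
\cosh^2z=\frac{p+2e}{p-e},\qquad e=-\frac{3h}{2g}.
\]
In a normal form $z$ is a nonconstant affine function of $y$, so $\D z\neq0$.
Determine $A_1,\dots,A_4$ from the linear system
\[
\sum_{i=1}^4A_i\,\phi_i^{(k+2)}(z)=-\frac{U_k}{(\D z)^{k+1}},\qquad k=0,1,2,3,
\]
whose determinant is the Wronskian of four independent functions. Finally put
\[
\Omega_i=A_i\ell^2,\qquad
m=\frac1{\dot z}\Bigl(\ddot z-\sum_{i=1}^4\Omega_i\phi_i(z)\Bigr).
\]

\begin{theorem}\label{thV}
Equation (\ref{class}) is equivalent to a nontrivial $P_V$ if and only if
(\ref{A}) holds and there is an admissible root with $Q=0$ for which
\begin{itemize}
\item[1:] $\dot\Omega_1=2m\Omega_1$ and $\dot\Omega_2=2m\Omega_2$;
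\item[2:] either $\Omega_3=\Omega_4=0$, or the linear equations
\[
\dot\Omega_3=(2m+\theta)\Omega_3,\qquad \dot\Omega_4=2(m+\theta)\Omega_4
\]
have a common solution $\theta$, and it satisfies $\theta\neq0$,
$\dot\theta=m\theta$.
\end{itemize}
The transformation and the parameters are then given by
\begin{equation}\label{trV}
w=\frac{\cosh z+1}{\cosh z-1},\qquad
(\alpha,\ \beta,\ \gamma t,\ \delta t^2)
=\theta^{-2}(\Omega_1,\ \Omega_2,\ \Omega_3,\ \Omega_4).
\end{equation}
If $\Omega_3=\Omega_4=0$, one takes for $\theta$ a square root of a nonzero
$\Omega_i$, and $\log t=\int\theta\,dx$.
\end{theorem}

The constant factor left free in $t$ is the usual scaling freedom of $P_V$.

\begin{proof}
The $A_i$ have weight $-2$, so the expressions $\Omega_i\,dx^2$ are invariant.
If $\chi=dx/dX$ along solutions, then
\[
\widetilde\Omega_i=\chi^2\Omega_i,\qquad
\widetilde m=\chi m+\frac{d\log\chi}{dX},\qquad \widetilde\theta=\chi\theta .
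\]
Hence conditions 1 and 2 and the formulae (\ref{trV}) do not depend on the
coordinates.

For (\ref{hyp}), Lemma \ref{ker} and the Observation give an admissible root
with $z=y$. Then $(\Omega_i)=(\alpha,\beta,\gamma e^x,\delta e^{2x})$ and $m=0$,
so the conditions hold with $\theta=1$. The other branches $z=\pm y+\pi in$ lead
to equations of the same form (\ref{hyp}). This proves necessity.

For sufficiency we pass to a normal form. There $z=\lambda(x)y+\lambda_0(x)$,
and by the Observation $F=\sum b_i(x)\phi_i(z)$ plus a function affine in $y$.
By (\ref{dict}), $\Omega_i=\lambda b_i$. These are functions of $x$ alone and
are not all zero. Moreover
\[
\ddot z=\sum\Omega_i\phi_i(z)+b(x)\dot z+\xi,\qquad m=b(x)+\xi/\dot z,
\]
where $b=2\lambda'/\lambda$ and $\xi(x,z)$ is affine in $z$.

We claim that $\xi=0$. If $\Omega_1$ or $\Omega_2$ is nonzero, condition 1 says
that $m$ depends only on $x$, and the claim follows. Otherwise condition 2 gives
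$\theta=c(x)-n\xi/\dot z$ with $n=1$ or $2$. The coefficient of $\dot z^{-2}$ in
$\dot\theta-m\theta$ is then $n\xi\,(2\xi+\sum\Omega_i\phi_i)$. The last factor
is nonzero because $\sum\Omega_i\phi_i$ is not affine in $z$, so again $\xi=0$.

In all cases $m$ and $\theta$ now depend only on $x$, and $\theta'=m\theta$.
With $\sigma=\int\theta\,dx$ the equation becomes
$z_{\sigma\sigma}=\sum\theta^{-2}\Omega_i\phi_i(z)$. By conditions 1 and 2 its
coefficients have the form $\alpha$, $\beta$, $\gamma e^\sigma$,
$\delta e^{2\sigma}$ with constants $\alpha,\beta,\gamma,\delta$. This is
(\ref{hyp}), and (\ref{trV}) follows with $t=e^\sigma$.
\end{proof}

\subsection{Painlev\'e VI}
Put
\[
\psi_1=\frac{w(w-1)(w-t)}{t^2(t-1)^2},\quad \psi_2=\frac{t\,\psi_1}{w^2},\quad
\psi_3=\frac{(t-1)\psi_1}{(w-1)^2},\quad \psi_4=\frac{t(t-1)\psi_1}{(w-t)^2},
\]
\[
\mathcal P=w_{tt}-\frac12\Bigl(\frac1w+\frac1{w-1}+\frac1{w-t}\Bigr)w_t^2
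+\Bigl(\frac1t+\frac1{t-1}+\frac1{w-t}\Bigr)w_t-\frac12\psi_4 .
\]
Then $P_{VI}$ is the equation
\begin{equation}\label{P6}
\mathcal P=\alpha\psi_1+\beta\psi_2+\gamma\psi_3+(\delta-\tfrac12)\psi_4 .
\end{equation}
We use its elliptic form, which goes back to R.~Fuchs and Painlev\'e, as stated
in \cite[Theorem 1.4]{Ma}. Let $\wp$ have the lattice $\Z+x\Z$, let
$(T_0,\dots,T_3)=(0,1,x,1+x)$ and $e_i=\wp(T_i/2)$. The substitution
$t=\frac{e_3-e_1}{e_2-e_1}$, $w=\frac{\wp(y/2)-e_1}{e_2-e_1}$ takes (\ref{P6}) to
\begin{equation}\label{ell}
y''=-\frac1{2\pi^2}\sum_{j=0}^3\alpha_j\,\wp'\Bigl(\frac{y+T_j}2\Bigr),\qquad
(\alpha_0,\dots,\alpha_3)=(\alpha,-\beta,\gamma,\tfrac12-\delta).
\end{equation}

Given an admissible root with $Q\neq0$, let $e_1,e_2,e_3$ be the solutions of
$e^3=ge+h$ in any order, and let $f_i=\sqrt{p-e_i}$ with any signs. Define the
absolute invariants
\begin{equation}\label{trVI}
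t=\frac{e_3-e_1}{e_2-e_1},\qquad w=\frac{f_1+f_3}{f_1-f_2}.
\end{equation}
For $p=\wp(y)$ and suitable signs, the half-argument formula
$\wp(y/2)=p+f_1f_2+f_1f_3+f_2f_3$ gives
$\wp(y/2)-e_1=(f_1+f_2)(f_1+f_3)$. Since $e_2-e_1=f_1^2-f_2^2$, the expression
(\ref{trVI}) is then the $w$ of the substitution above. Other signs shift $y$ by
a period. In particular $\D t=0$ and $\D w\neq0$.

If $t$ is not constant, then $t,w$ are independent, and $\ell/\dot t=L_1/t_x$ has
weight 1. So
\[
W=\frac{H\,\D w}{360\,h}\,\Bigl(\frac{L_1}{t_x}\Bigr)^2
\]
is an absolute invariant. Four more, $\kappa_1,\dots,\kappa_4$, are determined by
the nonsingular linear system
\[
\sum_{i=1}^4\kappa_i\,\frac{\partial^k\psi_i}{\partial w^k}
=\Bigl(\frac1{\D w}\,\D\Bigr)^kW,\qquad k=0,1,2,3 .
\]

\begin{theorem}\label{thVI}
Equation (\ref{class}) is equivalent to a nontrivial $P_{VI}$ if and only if
(\ref{A}) holds and there is an admissible root with $Q\neq0$ and nonconstant
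$t$ for which
\begin{itemize}
\item[1:] $\mathcal P=W$, where $w_t=\dot w/\dot t$ and
$w_{tt}=(\dot t\,\ddot w-\ddot t\,\dot w)/\dot t^{\,3}$;
\item[2:] $\kappa_1,\dots,\kappa_4$ are constant.
\end{itemize}
The transformation is then (\ref{trVI}), and
$(\alpha,\beta,\gamma,\delta)=(\kappa_1,\kappa_2,\kappa_3,\kappa_4+\frac12)$.
\end{theorem}

\begin{proof}
The conditions state that $\mathcal P=\sum\kappa_i\psi_i$ with constant
$\kappa_i$ in the coordinates $t,w$, so they are sufficient. They are invariant,
so it is enough to prove necessity for (\ref{ell}).

By Lemma \ref{ker} the right side $F$ of (\ref{ell}) lies in $\ker\B$ for
$p=\wp(y)$. Here $4h$ is the Weierstrass invariant $g_3(x)\neq0$. By the
Observation we get an admissible root, and for it (\ref{trVI}) gives the standard
variables. Another order of the $e_i$, or other signs of the $f_i$, corresponds
to a modular transformation or a shift of $y$ by a period. These only permute
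the $\alpha_j$ \cite[Sec.~1.6]{Ma}.

Lemma \ref{elim} with $G=-F$, together with (\ref{dict}), gives $W=Fw_y/t_x^2$.
On the other hand, $F$ enters $w_{tt}$ only through the term $Fw_y/t_x^2$, and
$F=0$ corresponds to $\mathcal P=0$. Hence $\mathcal P=W$. By (\ref{P6}) we then
have $(\kappa_i)=(\alpha,\beta,\gamma,\delta-\frac12)$.
\end{proof}

\subsection{The number of admissible roots}
Most of the 14 roots are rejected by (\ref{adm}). Consider (\ref{ell}) on a
generic line $x=\text{const}$. Put the origin at a pole of $u$, and let $\Gamma$
be the period lattice of $u$. For any admissible root, Lemma \ref{ker} shows
that the poles of $u$ are poles of $p$ and that $u$ is odd about each pole of
$p$. So the pole lattice $\Lambda$ of $p$ satisfies
$\Gamma\subset\Lambda\subset\frac12\Gamma$, which leaves at most five
possibilities.

If the $\alpha_j$ are nonzero and distinct, all points of $\frac12\Gamma$ are
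poles of $u$, and the admissible root is unique. Its algebraic conjugates are
also admissible, so it is then a rational function of the $a_i$ and their
derivatives.

Example: The equation $y''=\phi_1+2\phi_2+e^x\phi_3+e^{nx}\phi_4$ agrees on each
line $x=\text{const}$ with some equation (\ref{hyp}). It therefore satisfies
every relation among the $j_{2k}$ that holds for the family $P_V$. The argument
just given, with $\Gamma=2\pi i\Z$, shows that it has only one admissible root.
For that root $z=y$ and $m=0$, and condition 2 of Theorem \ref{thV} requires
$\theta=1=n/2$. So the equation is a $P_V$ only for $n=2$.

\section{Syzygies for $P_V$ and $P_{VI}$}
By a {\bf syzygy} of a family we mean a nonzero polynomial in $j_4,j_6,\dots$
with numerical coefficients that vanishes for all its nontrivial members. As in
\cite{HD}, $j_{2k}$ has degree $2k$. Multiplication by $i_2^n$ turns a
polynomial of degree $2n$ into a homogeneous polynomial of grade $n$ in the
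$U_k$, not divisible by $U_1$. We write syzygies in this form.

For a polynomial $f$ in $p,q,g$, let $\N(f)$ be the product of its values at the
18 solutions of $E_6=E_8=E_9=0$. By Lemma \ref{fin} this is the determinant of
the $18\times18$ matrix of multiplication by $f$, so it is polynomial in the
$U_k$ and the coefficients of $f$. Let $R$ be the resultant in $s$ of
\begin{align*}
C_5&=U_5-sU_4-35s^2U_3+210s^3U_2-525s^4U_1+525s^5,\\
C_6&=U_6-35s^2U_4+245s^3U_3-945s^4U_2+2100s^5U_1-2100s^6,
\end{align*}
and put
\begin{equation}\label{S}
S_V=\frac{\N(Q)}{U_6^{\,6}R^3},\qquad S_{VI}=\N(E_7).
\end{equation}

\begin{theorem}\label{thS}
Both expressions (\ref{S}) are irreducible polynomials.
\begin{itemize}
\item[1:] The syzygies of $P_V$ in $j_4,\dots,j_{12}$ are the nonzero multiples
of $S_V$. This syzygy has degree $180$ and contains $j_{12}^{15}$.
\item[2:] The syzygies of $P_{VI}$ in $j_4,\dots,j_{14}$ are the nonzero
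multiples of $S_{VI}$. This syzygy has degree $252$ and contains $j_{14}^{18}$.
\end{itemize}
In particular $P_V$ has no syzygy in $j_4,\dots,j_{10}$, and $P_{VI}$ has none
in $j_4,\dots,j_{12}$.
\end{theorem}

\begin{proof}
Let $M$ be defined by $E_6=E_8=E_9=0$ in the space with coordinates
$p,q,g,U_1,\dots,U_6$. The equation $E_7=0$ and its derivatives define
$U_7,U_8,\dots$ as polynomial functions on $M$.

\smallskip\noindent
{\em Step 1: $M$ is reduced and irreducible.} The equation $E_6=0$ only
determines $U_6$, while $E_8=E_9=0$ are linear in $U_1,\dots,U_5$. Their minors
in the columns $(U_5,U_4)$ and $(U_5,U_3)$ are $-\mu$ and $50qh$, where
\[
\mu=25ph+6g^2 .
\]
Both minors vanish only on the curves $g=h=0$ and $q=(5p^2-2g)(5p^2-3g)=0$. The
fibre of $M$ over $(p,q,g)$ has dimension 3 off these curves, at most 4 at their
nonzero points, and 5 at the origin. So the part of $M$ over $\mu=0$ has
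dimension at most 5. The part over $\mu\neq0$ is smooth and irreducible, with
coordinates $p,q,g,U_1,U_2,U_3$. By the freeness in Lemma \ref{fin}, $M$ has no
isolated or embedded components of dimension less than 6, and the claim follows.

The surface $Q=0$ is irreducible, being parametrized by
\begin{equation}\label{par}
g=3e^2,\qquad h=-2e^3,\qquad q^2=(p-e)^2(p+2e).
\end{equation}
Let $M_V$ be the closure of the part of $M$ over $Q=0$, $\mu\neq0$. It is
irreducible of dimension 5.

\smallskip\noindent
{\em Step 2: the syzygies of $P_{VI}$ and $P_V$ are the relations among the
$U_k$ on $M$ and $M_V$.} Take initial values $(p,q,g)$ with $\mu qh\neq0$ and
solve (\ref{W}). On the four-dimensional space of functions $u$ in Lemma
\ref{elim}, the initial values $u_0,\dots,u_3$ are coordinates. For if they
vanish, then $E_8=E_9=0$ gives $u_4=u_5=0$, and then $E_6=0$ gives $u=0$.

So every point of $M$ with $\mu qh\neq0$ comes from such a $u$, with $u_0=1$ and
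$u_k=U_k$. By Lemma \ref{ker}, up to an affine change of $y$ this $u$ is
$-F_{yy}$ on a line $x=\text{const}$, for an equation (\ref{ell}) if $Q\neq0$
and for an equation (\ref{hyp}) if $Q=0$. Conversely, the invariants of
(\ref{ell}) and (\ref{hyp}) define points of $M$ and $M_V$. Both varieties are
preserved by the scaling given by the grades, which proves the claim.

\smallskip\noindent
{\em Step 3: the maps $(U_1,\dots,U_7):M\to\C^7$ and
$(U_1,\dots,U_6):M_V\to\C^6$ are birational onto their images.} Moving the
initial point in Step 2 defines a derivation of each function field, with
$\partial U_k=U_{k+1}-U_1U_k$. For dimension reasons one of the listed functions
is algebraic over its predecessors. Let $U_k$ be the first. Differentiating its
minimal polynomial shows that $\C(U_1,\dots,U_k)$ is closed under $\partial$, so
it contains all the $U_n$.

At a generic point the listed functions therefore determine the Taylor series of
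$u$. Outside a set of measure zero, all four coefficients of $G$ in the basis of
Lemma \ref{ker} are nonzero. Then $u$ and $p$ have the same poles, and these
determine $p$. So both maps have degree one.

\smallskip\noindent
{\em Step 4: the family $P_{VI}$.} By definition $S_{VI}$ is the characteristic
polynomial of the function $U_7$ on $M$ over $\C(U_1,\dots,U_6)$. By Step 3 this
function generates the function field of $M$. So $S_{VI}=U_7^{18}+\cdots$ is
irreducible and generates the ideal of relations. Its grade is $7\cdot18=126$.

\smallskip\noindent
{\em Step 5: the zeros of $Q$ on $M$.} On (\ref{par}) we have
$\mu=2e^3(27e-25p)$. If $25p=27e\neq0$, then $qh\neq0$, so the part of $M$ over
this curve has dimension 4. There remain three components of codimension one.
\begin{itemize}
\item On $M_V$, near a generic point, $p,g,h,U_1,U_2,U_3$ are coordinates on
$M$. So $Q$ vanishes to order 1.
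\item Let $M_1$ be the closure of the part over $(p,q,g)=(s^2,-s^3,0)$,
$s\neq0$. There $E_8=-5s^3C_5$ and $E_6=C_6$, and $E_9=0$ follows from
(\ref{I3}). Near $M_1$ we eliminate $U_5$ and $U_6$. By (\ref{I3}), $M$ becomes
the hypersurface $6g^2H+5hK=0$ in the coordinates $p,g,h,U_1,\dots,U_4$. At a
generic point of $M_1$ we have $K=5pU_4+\cdots\neq0$. Hence $M$ is smooth there,
$h=O(g^2)$, and $g=0$ is a local equation of $M_1$. So $Q$ vanishes to order 3.
\item Let $M_0$ be given by $p=q=g=U_6=0$. Where $U_5\neq0$ we can solve
$E_8=E_9=0$ for $q$ and $g$, and we find $q=O(p^2)$, $g=\frac52p^2+O(p^3)$. Then
$h=-\frac32p^3+O(p^4)$ and $Q=\frac74p^6+O(p^7)$. So $Q$ vanishes to order 6.
\end{itemize}

\noindent
{\em Step 6: the family $P_V$.} Under a finite surjective map of varieties, the
divisor of the norm of a function is the direct image of its divisor
\cite[Prop.~1.4]{Fu}. We apply this to $M\to\C^6$. The image of $M_0$ is the
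divisor of $U_6$. The image of $M_1$ is the divisor of $R$, by the same result
for the function $C_6$ on the variety $C_5=0$. By Step 3 the image of $M_V$ is an
irreducible hypersurface with multiplicity one. Hence $S_V$ is an irreducible
polynomial defining this hypersurface. Its grade is
$18\cdot12-6\cdot6-3\cdot30=90$.

To see that $S_V$ contains $U_6^{15}$, we show that $\N(Q)\neq0$ at
$U_1=\dots=U_5=0$, $U_6=1$. With (\ref{par}), the equations $E_8=E_9=0$ become
\[
875p^4-3150e^2p^2+1000e^3p+1323e^4=0,\qquad q\,(35p^3-63e^2p-20e^3)=0 .
\]
If $e=0$, then $p=q=g=0$ and $E_6=1$. Otherwise we may scale these two equations
to $e=1$. The values $p=1,-2$, at which $q=0$, are not roots of the quartic.
Euclid's algorithm for the quartic and the cubic gives, up to constant factors,
the remainders $525p^2-500p-441$ and $73p-315$, which have no common root. So
$Q$ vanishes at none of the 18 solutions.
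\end{proof}

These syzygies have the lowest possible order, but the degree can be lowered by
admitting higher $j_{2k}$. By Lemma \ref{fin} the coordinate ring of $M$ has the
Hilbert series
\[
\frac{1+v^3+v^4+v^6+v^7+v^{10}}{(1-v^2)\prod_{k=1}^5(1-v^k)} .
\]
The coefficient of $v^{39}$ is $8205+5917+5261+4146+3677+2480=29686$. The number
of monomials of grade 39 in $U_1,U_2,\dots$ is the number of partitions of 39,
which is $31185$. So they are linearly dependent on $M\supset M_V$, and $P_V$
and $P_{VI}$ have a common syzygy of degree at most 78.

\section{Conclusions}
We have solved the point equivalence problem for $P_V$ and $P_{VI}$ with
arbitrary parameters.
\begin{itemize}
\item To test a given equation, one checks (\ref{A}), solves (\ref{sys}), keeps
the roots that satisfy (\ref{adm}), and applies Theorem \ref{thV} or
\ref{thVI}. This requires only differentiation and algebraic operations in the
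original coordinates.
\item The transformation is obtained without integration. The one exception is
$P_V$ with $\gamma=\delta=0$, which has a continuous symmetry and needs one
quadrature.
\item The lowest order syzygies of the two families are given by the
determinants (\ref{S}), which we have not expanded.
\end{itemize}
Two questions remain open here:
\begin{itemize}
\item What is the lowest degree of a syzygy when all the $j_{2k}$ are allowed?
It is at most 78, and according to the computation reported in \cite{HD} it
exceeds 26.
\item Can the parameters of the equations in the Gambier/Ince list with
$w_1\neq0$ or $\nu_5\neq0$ be eliminated by a similar linear operator?
\end{itemize}

\noindent
{\small {\bf Attribution.} The identities (\ref{I1}) and (\ref{I2}) were
suggested by expanding the functional equation for commuting operators of type
$B_2$ of H.~Ochiai, T.~Oshima and H.~Sekiguchi, {\em Proc. Japan Acad. Ser. A}
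{\bf70} (1994), 62--66. The proofs above do not use that equation.}

\end{document}
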